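\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}~}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\oc}{{!}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fun}{fun}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notations}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

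\title{Interaction Graphs with Interference:\\ Completeness for Scott Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometry of Interaction (GoI) is formulated with partial isometries. Those which interpret proofs only move a token along a graph, and the functionals they compute are sequential. We determine what the execution formula computes when weighted paths are allowed to cancel. Any single unitary gate which is not a weighted permutation, used with its adjoint and with signed wires, makes execution \emph{complete}. At every simple type it then computes exactly Scott's continuous functionals, and effectively given graphs compute exactly the computable ones. Over a countable field of weights, partial isometries form a reflexive domain whose application is execution. Asking the feedback equation to have unique solutions singles out the stable maps between coherence spaces. Finally, we characterise the costs at which a map can be realised. For Boolean functions the optimal cost is the general adversary bound, hence quantum query complexity up to a constant factor.
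\end{abstract}

\section{Introduction}

This paper is about the expressive power of dynamic models of proofs. It shows that a reversible geometry of interaction, once its paths can interfere, computes the same functionals as Scott's continuous semantics, and it determines what they cost.

\myparagraph{Geometry of Interaction}
Girard \cite{goi1} represents a proof by a partial isometry, and cut-elimination by the solution of a feedback equation. The solution is given by the \emph{execution formula}, a sum over paths. The equation makes sense for operators which do not come from proofs, and Girard's later work takes these as its main objects \cite{goi4,goi5}. The operators which do come from proofs are very special. They send basis vectors to basis vectors, so that at most one path leaves each input. It is natural to ask which functions the other partial isometries compute.

\myparagraph{Dynamic and Static Semantics}
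Realisability makes this question precise. A GoI construction gives a combinatory algebra \cite{ahs}, and a combinatory algebra gives a hierarchy of functionals, its \emph{extensional collapse}. For deterministic token passing, the reference result is due to van Oosten \cite{oosten} and Longley \cite{longley}, in the line of Ehrhard's work on sequential algorithms \cite{ehrhard}. It identifies the collapse with the strongly stable model. Hoshino \cite{hoshino} relates coherence spaces to another realisability model of this kind.

Scott's model, the oldest of these semantics, contains functions which no such token computes, for instance parallel-or \cite{plotkin77}. One can recover parallel-or by letting the token fork, or by building the GoI out of domains from the start \cite{aj}. In both cases one leaves the setting of partial isometries.

\myparagraph{Interaction Graphs}
Seiller's interaction graphs \cite{goim,full} recast GoI in terms of weighted graphs. In \cite{full} they are extended to full second-order linear logic with their quantitative content intact. That paper ends with the suggestion that a choice of weights corresponds to a computational paradigm, and it leaves the pure $\lambda$-calculus to later work. Its weights lie in a monoid. They are multiplied along a path, but execution never adds the weights of two paths, so one path cannot cancel another.

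\myparagraph{Interference and Quantitative Aspects}
Feedback with cancellation is well understood in finite dimension. Bartha \cite{bartha} showed that it is a trace on isometries. Kadu and Sabry \cite{kadu} study it as a loop construct, and explain it as the steady state of an optical network. The same equation defines the \emph{transducers} of Belovs, Jeffery and Yolcu \cite{bjy}, which grew out of span programs and the quantum adversary method \cite{reichardt09,by}. These works concern finite first-order computations. The GoI models of higher-order quantum languages in \cite{hasuo,dlfvy} have quantum data and classical control, whereas here the position of the token is itself in superposition.

\myparagraph{Contributions}
We consider graphs assembled from a set $\g$ of unitary gates which is closed under adjoints and contains the wires of weights $\pm1$. If all gates are weighted permutations, execution is sequential. In \emph{every} other case we prove the following.
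\begin{enumerate}
\item Every partial isometry over the field generated by the weights is the execution of a graph (Theorem~\ref{thm:gates}).
\item At all simple types the extensional collapse is Scott's model. When $\g$ is finite, recursively enumerable graphs give exactly its computable elements (Theorem~\ref{thm:collapse}). This is our main result.
\item If $\g$ is countable, a map on partial isometries has the form $x\mapsto\Ex(R,\oc x)$ if and only if it is Scott-continuous. Execution is then the application of a model of the pure $\lambda$-calculus (Theorem~\ref{thm:reflexive}).
\item A map between coherence spaces can be realised with uniquely solvable feedback equations if and only if it is stable (Theorem~\ref{thm:stable}).
\item The costs at which a map can be realised are exactly those allowed by a family of quadratic inequalities (Theorem~\ref{thm:cost}). For Boolean functions the optimum is the general adversary bound, whatever the gates (Theorem~\ref{thm:adv}).
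\end{enumerate}
The first item is an exact counterpart, with feedback, of the theorem of Bouland and Aaronson that one beam splitter densely generates linear optics \cite{bouland}. For finitely many finite-dimensional oracles, the last item is essentially the theorem of Belovs and Yolcu \cite{by}. What is new there is the passage to divergent and higher-order arguments, with exact weights and finitely supported solutions.

We use countable graphs and Girard's original exponential, which makes countably many copies. Seiller observes that this exponential makes his measurement of cycles diverge, and avoids it by means of continuous dialects. We measure the solution of the feedback equation instead, which stays finite. Our types are defined by realisability, and we make no claim about the types that \cite{full} defines by orthogonality.

\myparagraph{Outline of the paper}
Section~\ref{sec:graphs} defines graphs and their execution, and Section~\ref{sec:model} determines which partial isometries they produce. Section~\ref{sec:exp} introduces the exponential and the main construction, which uses copies of an argument to correct inner products. Sections~\ref{sec:complete} and~\ref{sec:types} prove the untyped and typed completeness theorems. Section~\ref{sec:cost} treats costs.

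\section{Interaction Graphs}\label{sec:graphs}

A graph will carry an amplitude on each vertex. To execute it is to find amplitudes on the internal vertices which satisfy all the gates. We ask that only finitely many amplitudes be non-zero. For a single token this says that its path terminates.

\subsection{Unitary Graphs}

\begin{definition}[Gates]
A \emph{gate set} $\g$ is a set of finite complex unitary matrices which is closed under adjoints and contains the $1\times1$ matrices $(1)$ and $(-1)$. It \emph{interferes} if some column of one of its matrices has at least two non-zero entries.
\end{definition}

\begin{notation}
We write $k$ for the field generated by the entries of the gates. It is closed under conjugation, and its topological closure $\K$ is $\mathbb R$ or $\mathbb C$. For a countable set $S$, the space $k[S]$ consists of the finitely supported maps $S\to k$. It has the basis $(e_s)$ and the usual inner product, linear in its second argument.
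\end{notation}

\begin{definition}[Partial isometry]
An \emph{interface} is a pair $I=(S,T)$ of countable sets, of inputs and outputs. On $V_I=k[S]\oplus k[T]$ we put the hermitian form
\[ [(\xi,\eta),(\xi',\eta')]=\ip{\xi}{\xi'}-\ip{\eta}{\eta'}. \]
A \emph{partial isometry} is a subspace of $V_I$ on which this form is identically zero. We write $\D(I)$ for the set of partial isometries, ordered by inclusion.
\end{definition}

Such a subspace is the graph of a linear isometry from a subspace of $k[S]$ into $k[T]$. The poset $\D(I)$ has a least element $0$ and is closed under directed unions. Its compact elements are the finite-dimensional ones, which we call \emph{finite}. Every element is the directed union of the finite elements below it. Two elements $a,b$ are \emph{compatible} if they have an upper bound. This holds exactly when $[a,b]=0$, and their supremum is then $a+b$. Throughout, \emph{continuous} means Scott-continuous.

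\begin{definition}[Graph]
A \emph{$\g$-graph} of interface $(S,T)$ is a countable family of gates. Each $n\times n$ gate $U$ comes with sources $s_1,\dots,s_n\in S$ and targets $t_1,\dots,t_n\in T$, and contributes an edge $s_q\to t_p$ of weight $U_{pq}$ whenever $U_{pq}\neq0$. No vertex is used twice as a source, or twice as a target.
\end{definition}

The weighted adjacency matrix of a graph is a contraction, and it is isometric on the span of the sources. We identify the graph with this partial isometry.

\subsection{Execution}

\begin{definition}[Execution]
For $a\in\D(S\sqcup C,T\sqcup C)$, the \emph{execution} of $a$ along $C$ is
\[ \Ex_C(a)=\{(\xi,\eta)\mid \exists u\in k[C],\ (\xi\oplus u,\eta\oplus u)\in a\}. \]
A partial isometry is \emph{definable} if it is the execution of a $\g$-graph.
\end{definition}

The contributions of $u$ to the form cancel, so $\Ex_C(a)\in\D(S,T)$. The definition also gives
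\[ \Ex_C\Ex_{C'}=\Ex_{C\sqcup C'},\qquad \bigoplus_i\Ex_{C_i}(a_i)=\Ex_{\bigsqcup_i C_i}\Big(\bigoplus_i a_i\Big). \]
Execution is therefore total and associative. If we place countably many definable elements side by side and connect some outputs to some inputs, the result is definable. If there are finitely many of them, each defined by a finite graph, then so is the result.

Wherever it yields an output, execution agrees with the sum over paths.

\begin{proposition}
Let $G$ be a $\g$-graph, with blocks $G_{TS},G_{TC},G_{CS},G_{CC}$. If $(\xi,\eta)\in\Ex_C(G)$, then
\[ \eta=G_{TS}\,\xi+\sum_{n\ge0}G_{TC}\,G_{CC}^{\,n}\,G_{CS}\,\xi, \]
where the series converges in norm.
\end{proposition}

\begin{proof}
A solution $u$ satisfies $G_{CS}\xi=(1-G_{CC})u$ and $\eta=G_{TS}\xi+G_{TC}u$. The right-hand side, truncated to $n<N$, thus equals $\eta-G_{TC}u_N$ with $u_N=G_{CC}^Nu$. Since $G$ is a contraction, $\|G_{TC}u_N\|^2\le\|u_N\|^2-\|u_{N+1}\|^2$. These terms are summable, so they tend to $0$.
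\end{proof}

\begin{example}[Parallel-or]\label{ex:por}
On one input and one output, read the wire of weight $+1$ as true, the wire of weight $-1$ as false, and the empty graph as divergence. Consider the gate
\[ \begin{pmatrix}\xi_1\\ \xi_2\\ \eta\end{pmatrix}=\frac13\begin{pmatrix}1&-2&2\\-2&1&2\\2&2&1\end{pmatrix}\begin{pmatrix}\eta_1\\ \eta_2\\ \xi\end{pmatrix}. \]
Its equations can be rewritten as
\[ \xi-\eta=\xi_1-\eta_1=\xi_2-\eta_2,\qquad \xi+\eta=(\xi_1+\eta_1)+(\xi_2+\eta_2). \]
Connect an argument from $\xi_j$ to $\eta_j$, for $j=1,2$. A divergent argument forces $\xi_j=\eta_j=0$.

If the first argument is true, then $\xi=\eta=\xi_1=\eta_1=1$ and $\xi_2=\eta_2=0$ is a solution, whatever the second argument is. The result is true, because the paths entering the second argument cancel. The same holds with the arguments exchanged. If both are false, then $\xi=\xi_j=1$ and $\eta=\eta_j=-1$ is a solution, and the result is false. In the remaining cases $\xi+\eta=\xi-\eta=0$, and the result diverges. This gate is the parallel junction of circuit theory. Scattering at such junctions also underlies quantum formula evaluation \cite{fgg}.
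\end{example}

\section{The Model}\label{sec:model}

We now show that the choice of gates hardly matters. As soon as they interfere, only their field of weights is left visible.

When $\g$ is finite, $k$ is finitely generated, so its operations, equality and conjugation are computable. We may then speak of recursively enumerable (r.e.) graphs and r.e.\ partial isometries.

\begin{theorem}\label{thm:gates}
Let $\g$ be a gate set.
\begin{enumerate}
\item If $\g$ does not interfere, every definable element is a weighted partial injection, obtained by following paths.
\item If $\g$ interferes, every finite unitary matrix over $k$ is the execution of a finite $\g$-graph, and every partial isometry over $k$ is definable.
\item If $\g$ is finite and interferes, the executions of r.e.\ graphs are exactly the r.e.\ partial isometries.
\end{enumerate}
\end{theorem}

For a subspace $P\subseteq k^n$, let $\rho_P$ be the unitary equal to $1$ on $P$ and to $-1$ on $P^\perp$. Call $P$ \emph{available} if $\rho_P$ is the execution of a finite $\g$-graph. The next lemma turns feedback into composition of linear relations. It lets us use the familiar fact that copying, adding and scaling generate all linear relations \cite{bsz}.

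\begin{lemma}\label{lem:compose}
If $P\subseteq k^l\oplus k^m$ and $Q\subseteq k^m\oplus k^n$ are available, then so is
\[ Z=\{(v,w)\mid\exists u,\ (v,u)\in P,\ (u,w)\in Q\}. \]
\end{lemma}

\begin{proof}
Connect the $k^m$-outputs of $\rho_P$ to the $k^m$-inputs of $\rho_Q$, and conversely. Let $a$ be the execution. If $(v,w)\in Z$ with witness $u$, putting $u$ on both connections shows that $a$ fixes $(v,w)$.

Now let $(v,w)\in Z^\perp$, and put $\Delta=\{(v',u',u',w')\}$. The vector $(v,0,0,w)$ lies in
\[ ((P\oplus Q)\cap\Delta)^\perp=(P^\perp\oplus Q^\perp)+\Delta^\perp. \]
So there is a $u$ with $(v,u)\in P^\perp$ and $(-u,w)\in Q^\perp$. Then $\rho_P(v,u)=(-v,-u)$ and $\rho_Q(-u,w)=(u,-w)$, which shows that $a$ sends $(v,w)$ to its opposite. Hence $a=\rho_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
(1) The graph is a disjoint union of paths and cycles. A path starting in $S$ carries a non-zero, finitely supported solution exactly when it is finite and ends in $T$.

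(2) \emph{Finite unitaries.} The gates $(1)$ and $(-1)$ make both subspaces of $k^1$ available. Available subspaces are closed under direct sums and permutations of coordinates. They are closed under orthogonal complements, since $\rho_{P^\perp}=-\rho_P$. By Lemma~\ref{lem:compose} we may also set a coordinate to zero, or project it away.

For a unitary $U$, the reflection associated with $\{(v,Uv)\}$ is $\left(\begin{smallmatrix}0&U^*\\U&0\end{smallmatrix}\right)$. So this subspace is available when $U\in\g$. Setting inputs to zero and projecting outputs away, we obtain the line $\{(t,\alpha t)\}$ for every entry $\alpha$ of a gate.

Since $\g$ interferes, we obtain in the same way a line $\{(t,\alpha t,\beta t)\}$ with $\alpha\beta\neq0$. Composing it with $\{(\alpha t,t)\}$ and $\{(\beta t,t)\}$ gives the diagonal $\{(t,t,t)\}$. Composing $P\oplus Q$ with diagonals shows that available subspaces are closed under intersection. The complement of the diagonal gives, after a change of sign, the graph of addition.

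It follows that the scalars $\alpha$ for which $\{(t,\alpha t)\}$ is available form a field, which must be $k$. So every hyperplane of $k^n$ is available, and hence every subspace. In particular, for any unitary $U$ over $k$, a finite graph defines $\left(\begin{smallmatrix}0&U^*\\U&0\end{smallmatrix}\right)$. Connecting the outputs of the block $U^*$ to its own inputs leaves $U$.

\emph{Partial isometries.} Let $a\in\D(S,T)$. Gram--Schmidt orthogonalisation, without normalisation, gives vectors $(d_i,d'_i)_{i\ge1}$ spanning $a$, some possibly zero, with the $d_i$ pairwise orthogonal. The $d'_i$ are then pairwise orthogonal too, and $\|d_i\|=\|d'_i\|$. Let $\rho_i$ be the identity of $k[S]\oplus k[T]$ if $d_i=0$. Otherwise let it be the reflection along $(d_i,-d'_i)$:
\[ \rho_i(\xi,\eta)=(\xi-\lambda d_i,\ \eta+\lambda d'_i),\qquad \lambda=\frac{\ip{d_i}{\xi}-\ip{d'_i}{\eta}}{\|d_i\|^2}. \]
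Each $\rho_i$ is the direct sum of a finite unitary over $k$ and of wires, so it is definable. Connect these reflections in a chain, according to the equations
\[ (\xi_i,\eta_{i-1})=\rho_i(\xi_{i-1},\eta_i)\qquad(i\ge1), \]
with external input $\xi_0$ and external output $\eta_0$.

In a finitely supported solution, $\xi_i$ and $\eta_i$ vanish for large $i$. Hence $(\xi_0,\eta_0)=\sum_i\lambda_i(d_i,d'_i)\in a$. Conversely, given such a finite sum, the vectors $\xi_i=\sum_{j>i}\lambda_jd_j$ and $\eta_i=\sum_{j>i}\lambda_jd'_j$ solve the equations, by orthogonality. So the chain defines $a$.

(3) The finitely supported solutions of an r.e.\ graph can be enumerated. Conversely, we can run Gram--Schmidt on an enumeration of $a$. A finite graph for the finite part of each $\rho_i$ is found by exhaustive search, since executing a finite graph is linear algebra.
\end{proof}

From now on we work with arbitrary partial isometries over $k$. When $\g$ interferes, every element we construct is the execution of a $\g$-graph.

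\section{The Exponentials}\label{sec:exp}

As usual, a function interacts with countably many copies of its argument.

\begin{notation}
We write $\oc V_I=k[\N]\otimes V_I$ for the space of finitely supported sequences $u=(u(n))_{n\in\N}$ in $V_I$, with $[u,u']=\sum_n[u(n),u'(n)]$. For $x\in\D(I)$ we put $\oc x=k[\N]\otimes x$. Given $I=(S,T)$ and $J=(S',T')$, let
\[ I\Rightarrow J=\big((\N\times T)\sqcup S',\ (\N\times S)\sqcup T'\big). \]
A vector of $V_{I\Rightarrow J}$ is a pair of some $u\in\oc V_I$ and $w\in V_J$, written $u\multimap w$. The inputs and outputs of $I$ have been exchanged, so
\[ [u\multimap w,\ u'\multimap w']=[w,w']-[u,u']. \]
\end{notation}

\begin{definition}[Application]
For $R\in\D(I\Rightarrow J)$ and $x\in\D(I)$, the execution of $R$ against $\oc x$ is
\[ R\cdot x=\Ex(R,\oc x)=\{w\mid\exists u\in\oc x,\ (u\multimap w)\in R\}\ \in\D(J). \]
We say that $R$ \emph{represents} the map $x\mapsto R\cdot x$.
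\end{definition}

Application is continuous in both arguments, because $u$ is finitely supported.

Put $\A=\D(\N,\N)$ and $V=V_{(\N,\N)}$. A computable bijection $(\N\times\N)\sqcup\N\cong\N$ makes application a binary operation on $\A$. It is a combinatory algebra, through the usual wirings \cite{ahs}:
\begin{align*}
\mathbf K&=\{\,e_0\otimes v\multimap(0\multimap v)\,\},\\
\mathbf S&=\{\,e_0\otimes(u\multimap(u'\multimap v))\multimap\big((u''(n)\multimap u'(n))_n\multimap(u*u''\multimap v)\big)\,\},\\
\mathbf P&=\{\,e_0\otimes v\multimap(e_0\otimes v'\multimap v\oplus v')\,\}.
\end{align*}
Here $v,v'\in V$, $u,u'\in\oc V$ and $u''\in\oc\oc V$. The sequence $u*u''$ lists the components of $u$ and $u''$ along the bijection above, and $v\oplus v'$ puts $v$ on the even vertices and $v'$ on the odd ones. Each parameter enters the form twice with opposite signs, so these are partial isometries. Unfolding the definition of application gives
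\[ \mathbf K\cdot x\cdot y=x,\qquad \mathbf S\cdot x\cdot y\cdot z=(x\cdot z)\cdot(y\cdot z),\qquad \mathbf P\cdot x\cdot y=x\oplus y. \]

We now come to the main construction. A \emph{rule} is a pair $(a,w)$ with $a\in\D(I)$ finite and $w\in V_J$. It is read as ``output $w$ if the argument contains $a$''. We implement it by a vector $u\multimap w$ with $u\in\oc a$. Two difficulties arise when many rules are put together. Linear combinations of the vectors must not create new rules, and their span must be a partial isometry. A triangular arrangement of the copies solves both.

\begin{definition}[Triangular sequence]
Let $(a_i,w_i)_{i\ge1}$ be a finite or infinite sequence of rules. Fix pairwise disjoint finite sets $B_i\subseteq\N$ and a basis $(b_p)_{p\in B_i}$ of each $a_i$. Write $B_{\le i}=B_1\cup\dots\cup B_i$. A sequence of vectors $u_i\in\oc a_i$ is \emph{triangular} if each $u_i$ is supported in $B_{\le i}$ and its components $u_i(p)$, $p\in B_i$, span $a_i$.
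\end{definition}

\begin{lemma}\label{lem:triangular}
Let $(u_i)$ be triangular and $x\in\D(I)$. A finite sum $\sum_i\lambda_iu_i$ lies in $\oc x$ if and only if $a_i\subseteq x$ for every $i$ with $\lambda_i\ne0$.
\end{lemma}

\begin{proof}
The condition is sufficient since $u_i\in\oc a_i$. Conversely, suppose that the sum lies in $\oc x$. Remove the terms with $a_i\subseteq x$. The remaining sum is still in $\oc x$. If some coefficient in it is non-zero, let $m$ be the largest index of one. On $B_m$ the remaining sum equals $\lambda_mu_m$. So $a_m\subseteq x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gram}
Every sequence of rules has a triangular sequence such that $[u_j,u_i]=[w_j,w_i]$ whenever $a_j$ and $a_i$ are incompatible.
\end{lemma}

\begin{proof}
We define $u_i$ by induction on $i$. Put $u_i(p)=b_p$ for $p\in B_i$. Then define $u_i$ on $B_1,\dots,B_{i-1}$, in this order.

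If $a_j$ is compatible with $a_i$, let $u_i$ vanish on $B_j$. Otherwise there are $p\in B_j$ and $v\in a_i$ with $[b_p,v]\ne0$. Put $u_i(p)=\lambda v$, and let $u_i$ vanish elsewhere on $B_j$. As $u_j$ is supported in $B_{\le j}$, we have
\[ [u_j,u_i]=\sum_{n\in B_{\le j-1}}[u_j(n),u_i(n)]+\lambda[b_p,v]. \]
The first sum is already known, so a suitable $\lambda\in k$ makes this equal to $[w_j,w_i]$. Later blocks do not affect it. The case $j>i$ follows by conjugation.
\end{proof}

\section{A Complete Model of the Pure $\lambda$-Calculus}\label{sec:complete}

A map $F:\D(I)\to\D(J)$ is \emph{presented} by a sequence of rules $(a_i,w_i)$ if
\[ F(x)=\Span\{w_i\mid a_i\subseteq x\}\qquad\text{for all }x\in\D(I). \]

\begin{theorem}\label{thm:rules}
Every map presented by a sequence of rules is represented by a partial isometry.
\end{theorem}

\begin{proof}
Take $(u_i)$ from Lemma~\ref{lem:gram}, and let $R=\Span\{u_i\multimap w_i\}$. We check that $[u_i,u_j]=[w_i,w_j]$ for all $i,j$. If $a_i$ and $a_j$ are incompatible, this is the lemma. If they are compatible, then $u_i,u_j\in\oc(a_i+a_j)$ and $w_i,w_j\in F(a_i+a_j)$, so both sides vanish. Hence $R$ is a partial isometry. Lemma~\ref{lem:triangular} gives $R\cdot x=\Span\{w_i\mid a_i\subseteq x\}$.
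\end{proof}

The construction is effective: for finite $\g$, an r.e.\ set of rules yields an r.e.\ $R$. For countable $\g$ it gives an isometric analogue of Scott's graph model \cite{scott}.

\begin{theorem}\label{thm:reflexive}
Let $\g$ be countable. A map $F:\D(I)\to\D(J)$ is representable if and only if it is continuous. Moreover there is a continuous map $\Lambda$, from the domain of continuous maps to $\D(I\Rightarrow J)$, such that $\Lambda(F)\cdot x=F(x)$. In particular $\A$ is a reflexive Scott domain, hence a model of the pure $\lambda$-calculus.
\end{theorem}

\begin{proof}
We saw that representable maps are continuous. As $k$ is countable, we can list \emph{all} rules in one sequence, and apply Lemma~\ref{lem:gram} to it once. For $F$ continuous, put
\[ \Lambda(F)=\Span\{u_i\multimap w_i\mid w_i\in F(a_i)\}. \]
By continuity, the rules with $w_i\in F(a_i)$ present $F$. The proof of Theorem~\ref{thm:rules} applies to this subfamily, and shows that $\Lambda(F)$ is a partial isometry representing $F$. The supremum of a directed family of maps is their pointwise union, so $\Lambda$ is continuous.
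\end{proof}

\begin{remark}
Countability cannot be dropped from Theorem~\ref{thm:reflexive}. Over $\mathbb C$, the one-wire interface gives a flat domain with continuum many maximal elements. It has more continuous self-maps than there are partial isometries. The typed theorem of the next section needs no such assumption.
\end{remark}

In Example~\ref{ex:por}, when both arguments are true, an amplitude can circulate between them without reaching the output. The feedback equation then has several solutions. For finite unitary matrices this means that its determinant vanishes, a case excluded by the orthogonality of \cite{goi5,goim}. We show that such singular equations are exactly what separates continuous from stable semantics \cite{berry,ll}.

\begin{definition}
An element $R\in\D(I\Rightarrow J)$ is \emph{regular} if, for all $x\in\D(I)$ and $w\in V_J$, there is at most one $u\in\oc x$ with $(u\multimap w)\in R$.
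\end{definition}

\begin{notation}
Let $v_n^\pm=(e_n,\pm e_n)\in V$. The only non-zero products among these vectors are $[v_n^+,v_n^-]=[v_n^-,v_n^+]=2$.
\end{notation}

Let $X$ be a coherence space whose web is a subset of $\N$. For a token $p$, put $\hat p=v_p^++\sum_qv_q^-$, where $q$ ranges over the tokens $q<p$ which are not coherent with $p$. The vectors $\hat p$ are linearly independent, and $[\hat p,\hat q]=0$ exactly when $p$ and $q$ are coherent. So each clique $x$ gives an element $\hat x=\Span\{\hat p\mid p\in x\}$ of $\A$. We say that $R$ \emph{realises} a map $f$ on cliques if $R\cdot\hat x=\widehat{f(x)}$ for every clique $x$.

\begin{theorem}\label{thm:stable}
A map between the cliques of two countable coherence spaces has a realiser if and only if it is continuous. It has a regular realiser if and only if it is stable.
\end{theorem}

\begin{proof}
A realised map is continuous because application is. Suppose that $R$ is regular, that $x\cup y$ is a clique, and that $q\in f(x)\cap f(y)$. The output $\hat q$ has a witness in $\oc\hat x$ and one in $\oc\hat y$. Both lie in $\oc(\hat x+\hat y)$, so they are equal. They therefore lie in $\oc(\hat x\cap\hat y)=\oc\,\widehat{x\cap y}$, and $q\in f(x\cap y)$. Hence $f$ is stable.

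Conversely let $f$ be continuous. List without repetition the pairs $(c_i,q_i)$ in which $c_i$ is a minimal finite clique with $q_i\in f(c_i)$. If $\hat c_i$ and $\hat c_j$ are compatible, then $c_i\cup c_j$ is a clique, and so $[\hat q_i,\hat q_j]=0$. The rules $(\hat c_i,\hat q_i)$ thus present a map $\A\to\A$. The element $R$ built in Theorem~\ref{thm:rules} realises $f$.

Assume that $f$ is stable. Let $\sum_i\lambda_iu_i\in\oc x$ for some $x\in\A$, and suppose that $\sum_i\lambda_i\hat q_i=0$. By Lemma~\ref{lem:triangular}, the $\hat c_i$ with $\lambda_i\neq0$ are pairwise compatible. By stability and minimality, the corresponding tokens $q_i$ are distinct. So all $\lambda_i$ vanish, and $R$ is regular.
\end{proof}

\section{Interpretation of Types}\label{sec:types}

Simple types are built from a base type $\iota$ by $\to$. Scott's model is given by $\sem{\iota}=\N_\bot$, with $\sem{\sigma\to\tau}$ the domain of continuous maps from $\sem\sigma$ to $\sem\tau$. On the dynamic side, let $\A_\g\subseteq\A$ be the set of definable elements. It is closed under application.

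\begin{definition}[Extensional collapse]
We define sets $X_\sigma$ and relations $a\Vdash d$, for $a\in\A_\g$ and $d\in X_\sigma$.
\begin{itemize}
\item $X_\iota=\N_\bot$. We put $a\Vdash n$ if $(e_0,e_n)\in a$, and $a\Vdash\bot$ if there is no such $n$.
\item For a function $f:X_\sigma\to X_\tau$, we put $R\Vdash f$ if $a\Vdash d$ implies $R\cdot a\Vdash f(d)$. The set $X_{\sigma\to\tau}$ consists of the functions which have such a realiser.
\end{itemize}
For finite $\g$, the \emph{effective} collapse is defined in the same way from the executions of r.e.\ graphs.
\end{definition}

\begin{theorem}\label{thm:collapse}
Let $\g$ be any gate set.
\begin{enumerate}
\item If $\g$ interferes, then $X_\sigma=\sem\sigma$ for every simple type $\sigma$.
\item If $\g$ is finite and interferes, the effective collapse at $\sigma$ consists exactly of the computable elements of $\sem\sigma$.
\item If $\g$ does not interfere, every element of $X_{\iota\to\iota\to\iota}$ is constant or strict in one of its arguments. In particular parallel-or has no realiser.
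\end{enumerate}
\end{theorem}

In (2), a continuous map is identified with its restriction to computable arguments, which determines it. Plotkin \cite{plotkin77} proved that the computable elements are those definable in PCF with a parallel conditional and a second-order existential quantifier. He also proved that the quantifier is not definable from the conditional. So Example~\ref{ex:por} does not suffice. We need a graph which extracts the table of a function from \emph{any} of its realisers.

We use Plotkin's domain $\T=\{\bot,+,-\}^\N$ \cite{plotkin78}. An element of $\T$ is \emph{finite} if it has finitely many coordinates different from $\bot$. Define $\delta:\T\to\A$ by
\[ \delta(s)=\Span\{v_n^{s_n}\mid s_n\ne\bot\}. \]
Define $\pi:\A\to\T$ by $\pi(x)_n=\pm$ if $v_n^\pm\in x$, and $\pi(x)_n=\bot$ otherwise. Both maps are continuous, and $\pi\delta=\mathrm{id}$. We say that $R$ \emph{tracks} $F:\T\to\T$ if $R\cdot\delta(s)=\delta(F(s))$ for all $s$.

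\begin{lemma}\label{lem:track}
For every continuous $G:\T\to\A$ there is an $R$ with $R\cdot\delta(s)=G(s)$ for all $s$. A map $\T\to\T$ is tracked if and only if it is continuous.
\end{lemma}

\begin{proof}
The map $G\pi$ is presented by the rules $(\delta(c),w)$, with $c$ finite and $w$ in a basis of $G(c)$. There are countably many, so Theorem~\ref{thm:rules} applies. Taking $G=\delta F$ shows that a continuous $F$ is tracked. Conversely, if $R$ tracks $F$, then $F(s)=\pi(R\cdot\delta(s))$ is continuous in $s$.
\end{proof}

\begin{lemma}\label{lem:graph}
There are continuous maps $\gr:[\T\to\T]\to\T$ and $\fun:\T\to[\T\to\T]$ with $\fun\circ\gr=\mathrm{id}$, and elements $\mathbf{Gr},\mathbf{Fun}\in\A$, such that:
\begin{enumerate}
\item $\mathbf{Fun}\cdot\delta(s)$ tracks $\fun(s)$;
\item if $R$ tracks $F$, then $\mathbf{Gr}\cdot R=\delta(\gr F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
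The two maps follow \cite{plotkin78}. List as $(c_i,m_i,\epsilon_i)_{i\in\N}$ all triples with $c_i\in\T$ finite, $m_i\in\N$ and $\epsilon_i\in\{+,-\}$. Put
\[ (\gr F)_i=\begin{cases}+&\text{if }F(c_i)_{m_i}=\epsilon_i,\\ -&\text{if }F(c)_{m_i}=-\epsilon_i\text{ for some finite }c\ge c_i,\\ \bot&\text{otherwise.}\end{cases} \]
The first two cases exclude each other by monotonicity.

Say that $i$ and $j$ \emph{conflict} if $c_i$ and $c_j$ have an upper bound, $m_i=m_j$ and $\epsilon_i\neq\epsilon_j$. Say that $s$ \emph{accepts} $i$ if $s_i=+$ and $s_j=-$ for all $j<i$ conflicting with $i$. Put $\fun(s)(s')_m=\epsilon$ if $s$ accepts some $i$ with $c_i\le s'$, $m_i=m$ and $\epsilon_i=\epsilon$, and let it be $\bot$ otherwise. This is well defined, since accepted indices never conflict. Both maps are continuous.

If $F(c_i)_{m_i}=\epsilon_i$ and $j$ conflicts with $i$, then $c_i\vee c_j$ shows that $(\gr F)_j=-$. So $\gr F$ accepts $i$ exactly when $F(c_i)_{m_i}=\epsilon_i$. Hence $\fun(\gr F)=F$.

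(1) By Lemma~\ref{lem:track}, some $Q$ tracks the map which sends the interleaving of $s$ and $s'$ to $\fun(s)(s')$. Take $\mathbf{Fun}=\lambda xy.\,Q\cdot(\mathbf P\cdot x\cdot y)$, where abstraction is defined from $\mathbf S$ and $\mathbf K$.

(2) We first choose linearly independent vectors $y_0,y_1,\dots\in\mathbb Q[\N]$ with
\[ \ip{y_0}{y_j}=1\quad(j\ge1),\qquad \ip{y_l}{y_j}=0\quad(1\le l<j). \]
Take $y_0=e_0$ and $y_j=e_0+\sum_{0<l<j}\gamma_{jl}e_l+e_j$. The coefficients $\gamma_{j1},\gamma_{j2},\dots$ are chosen in turn, to make $y_j$ orthogonal to $y_1,y_2,\dots$.

Fix an index $i$, with triple $(c,m,\epsilon)$. Put $d_0=c$, and let $d_1,d_2,\dots$ list the finite elements above $c$. Put $\theta_0=+$ and $\theta_j=-$ for $j\ge1$. Let $E_i$ be spanned by the vectors
\[ y_j\otimes\big(u\multimap\lambda v_m^{\theta_j\epsilon}\big)\ \multimap\ \lambda v_i^{\theta_j}\qquad(j\ge0,\ u\in\oc\delta(d_j),\ \lambda\in k). \]
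The product of two of them, with parameters $(j,u,\lambda)$ and $(l,u',\lambda')$, is
\[ \ip{y_j}{y_l}\,[u,u']+\big(1-\ip{y_j}{y_l}\big)\,\bar\lambda\lambda'\,[v_i^{\theta_j},v_i^{\theta_l}]. \]
This vanishes in each of the three cases.
\begin{itemize}
\item If $j=l$, both brackets are zero.
\item If $1\le j<l$, then $\ip{y_j}{y_l}=0$ and $\theta_j=\theta_l$.
\item If $0=j<l$, then $\ip{y_0}{y_l}=1$, and $[u,u']=0$ because $u,u'\in\oc\delta(d_l)$.
\end{itemize}
So $E_i$ is a partial isometry.

Let $R$ track $F$. As the $y_j$ are linearly independent, a sum $\sum_jy_j\otimes z_j$ lies in $\oc R$ exactly when every $z_j$ lies in $R$. Moreover, $R$ contains some $u\multimap v_m^{\theta_j\epsilon}$ with $u\in\oc\delta(d_j)$ exactly when $F(d_j)_m=\theta_j\epsilon$. Therefore $E_i\cdot R$ is spanned by $v_i^\pm$ if $(\gr F)_i=\pm$, and is $0$ otherwise.

Finally, rename the copies so that different $E_i$ use disjoint sets of them. They also use different output vertices. So $\mathbf{Gr}=\sum_iE_i$ is a partial isometry, and $\mathbf{Gr}\cdot R=\sum_iE_i\cdot R=\delta(\gr F)$.
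\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
(1) By Theorem~\ref{thm:gates}, $\A_\g=\A$. We prove by induction on $\sigma$ that $X_\sigma=\sem\sigma$, and that there are continuous maps $i_\sigma:\sem\sigma\to\T$, $p_\sigma:\T\to\sem\sigma$ and elements $\mathbf I_\sigma,\mathbf D_\sigma\in\A$ such that
\[ p_\sigma i_\sigma=\mathrm{id},\qquad a\Vdash d\ \Longrightarrow\ \mathbf I_\sigma\cdot a=\delta(i_\sigma d),\qquad \mathbf D_\sigma\cdot\delta(s)\Vdash p_\sigma(s). \]

At type $\iota$, let $i_\iota(n)$ consist of $n$ minus signs, one plus sign, and then $\bot$. Let $i_\iota(\bot)=\bot$. Put $p_\iota(s)=n$ if $s\ge i_\iota(n)$, and $p_\iota(s)=\bot$ if there is no such $n$. Theorem~\ref{thm:rules} gives $\mathbf I_\iota$, from the rules $(\Span\{(e_0,e_n)\},w)$ with $w$ in a basis of $\delta(i_\iota n)$. Lemma~\ref{lem:track} gives $\mathbf D_\iota$, from the map sending $s$ to $\Span\{(e_0,e_n)\}$ if $p_\iota(s)=n$, and to $0$ otherwise.

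At type $\sigma\to\tau$, put
\begin{align*}
i_{\sigma\to\tau}(f)&=\gr(i_\tau\circ f\circ p_\sigma), & \mathbf I_{\sigma\to\tau}&=\lambda r.\,\mathbf{Gr}\cdot\big(\lambda x.\,\mathbf I_\tau\cdot(r\cdot(\mathbf D_\sigma\cdot x))\big),\\
p_{\sigma\to\tau}(s)&=p_\tau\circ\fun(s)\circ i_\sigma, & \mathbf D_{\sigma\to\tau}&=\lambda zx.\,\mathbf D_\tau\cdot\big(\mathbf{Fun}\cdot z\cdot(\mathbf I_\sigma\cdot x)\big).
\end{align*}
The two maps are continuous, and $p_{\sigma\to\tau}\,i_{\sigma\to\tau}=\mathrm{id}$.

Suppose that $R\Vdash f$. Then $Q=\lambda x.\,\mathbf I_\tau\cdot(R\cdot(\mathbf D_\sigma\cdot x))$ tracks $F=i_\tau fp_\sigma$. By Lemma~\ref{lem:track}, $F$ is continuous, and so is $f=p_\tau Fi_\sigma$. By Lemma~\ref{lem:graph}(2), $\mathbf I_{\sigma\to\tau}\cdot R=\delta(i_{\sigma\to\tau}f)$.

By Lemma~\ref{lem:graph}(1), $\mathbf D_{\sigma\to\tau}\cdot\delta(s)\Vdash p_{\sigma\to\tau}(s)$. Taking $s=i_{\sigma\to\tau}(f)$ shows that every continuous $f$ has a realiser. This completes the induction.

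(2) By Theorem~\ref{thm:gates}, the realisers are the r.e.\ elements of $\A$. All maps used above are computable and all elements used are r.e. So we can repeat the induction, with $d$ and $s$ computable and $a$ r.e.

Only one step changes. The identity $Q\cdot\delta(s)=\delta(F(s))$ is now known for computable $s$ only. These include the finite $s$, so by continuity $Q$ tracks a map defined on all of $\T$. This map is computable because $Q$ is r.e. Hence $f$ is the restriction of a computable element of $\sem{\sigma\to\tau}$.

(3) By Theorem~\ref{thm:gates}(1), the value of $R\cdot x\cdot y$ at $e_0$ is found by following one path. Its first step in $R$ does not depend on $x$ and $y$. If this step enters neither argument, the function is constant. Otherwise, take for the argument it enters the empty graph, which realises $\bot$. The result then realises $\bot$.
\end{proof}

For countable gate sets the agreement goes beyond simple types. Recall that an \emph{assembly} over a combinatory algebra is a set whose elements carry non-empty sets of realisers. Its morphisms are the functions which have a realiser.

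\begin{corollary}
If $\g$ is countable and interferes, the categories of assemblies over $\A_\g$ and over $\T$, with the application $\fun$, are equivalent.
\end{corollary}

\begin{proof}
In both algebras the representable maps are the continuous ones. The domain $\T$ is a retract of $\A$ through $\delta$. Conversely, $\A$ is algebraic with countably many compact elements, and each of its pairwise bounded subsets has a supremum. By \cite{plotkin78} every such domain is a retract of $\T$.

Moving realisers along the two sections gives functors in both directions, since the retractions transport continuous maps. Each composite moves realisers along a continuous map which has a continuous left inverse. It is therefore isomorphic to the identity functor.
\end{proof}

\section{Quantitative Aspects of Interference}\label{sec:cost}

The completeness theorems say nothing about resources, and the coefficients in Lemma~\ref{lem:gram} can be huge. We now determine how small they can be made.

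\subsection{The Cost of a Continuous Map}

For $v=(\xi,\eta)\in V_I$ put $|v|^2=\|\xi\|^2$. For $u\in\oc V_I$ put $|u|^2=\sum_n|u(n)|^2$.

\begin{definition}[Cost]
For $w\in R\cdot x$, we put
\[ \cost_R(x,w)=\inf\{|u|^2\mid u\in\oc x,\ (u\multimap w)\in R\}. \]
We write $\cost(R)$ for the supremum of $\cost_R(x,w)/|w|^2$ over all $x$ and all non-zero $w\in R\cdot x$.
\end{definition}

When $R$ and $x$ are partial injections and $w$ comes from a single path, $\cost_R(x,w)$ is the number of times that the path enters the argument. So $\cost(R)$ is a real-valued form of the index $r$ in a bounded linear type $\oc_rA\multimap B$, as discussed in \cite{full}.

Fix a map $F$ presented by rules $(a_i,w_i)$. We write $a_i^\K$ for the span of $a_i$ over $\K$. A \emph{test} consists of a hermitian $n\times n$ matrix $\Gamma$ over $\K$ and of reals $\mu_1,\dots,\mu_n\ge0$ such that
\[ \sum_{i,j\le n}\Gamma_{ij}[v_i,v_j]\le\sum_{i\le n}\mu_i|v_i|^2\qquad\text{for all }v_1\in a_1^\K,\dots,v_n\in a_n^\K. \]
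A test is thus an inequality satisfied by the arguments. The theorem says that $F$ is cheap exactly when it preserves these inequalities.

\begin{theorem}\label{thm:cost}
For reals $\beta_i\ge0$, the following are equivalent.
\begin{enumerate}
\item For all reals $\varepsilon_i>0$, some $R$ represents $F$ and satisfies $\cost_R(a_i,w_i)\le\beta_i+\varepsilon_i$ for all $i$.
\item Every test satisfies $\sum_{i,j}\Gamma_{ij}[w_i,w_j]\le\sum_i\mu_i\beta_i$.
\item For every $n$ there are $u_i\in\K[\N]\otimes a_i^\K$ with $[u_i,u_j]=[w_i,w_j]$ and $|u_i|^2\le\beta_i$, for all $i,j\le n$.
\end{enumerate}
\end{theorem}

The first two implications below are the usual duality of the adversary method \cite{hls,reichardt09,by}. The third must produce a single realiser for infinitely many rules, with finite supports, with weights in $k$, and with no unwanted output.

\begin{proof}
(1)$\Rightarrow$(2). Let $\varepsilon>0$. There are an $R$ and vectors $u_i\in\oc a_i$ with $(u_i\multimap w_i)\in R$ and $|u_i|^2\le\beta_i+\varepsilon$. Then $[u_i,u_j]=[w_i,w_j]$. Apply the test to each copy, sum over the copies, and let $\varepsilon$ tend to $0$.

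For the other implications we use the blocks $B_i$ and bases $(b_p)$ of Section~\ref{sec:exp}. Let $\xi_p$ be the input component of $b_p$. For a matrix $M$ put
\[ L_{ij}(M)=\sum_{p\in B_i,\,q\in B_j}M_{pq}[b_p,b_q],\qquad c_i(M)=\sum_{p,q\in B_i}M_{pq}\ip{\xi_p}{\xi_q}. \]
If $u_i=\sum_{p\in B_i}z_p\otimes b_p$ and $M$ is the Gram matrix of the $z_p$, then $L_{ij}(M)=[u_i,u_j]$ and $c_i(M)=|u_i|^2$. So (3) asks for a matrix $M\succeq0$, indexed by $B_{\le n}$, such that
\begin{equation}\label{eq:sdp}
L_{ij}(M)=[w_i,w_j],\qquad c_i(M)\le\beta_i.
\end{equation}
The vectors $\xi_p$, $p\in B_i$, are linearly independent. Hence, for $M\succeq0$, the trace of the $i$th diagonal block is at most a constant multiple of $c_i(M)$. Bounds on the $c_i(M)$ therefore bound every entry of $M$.

(2)$\Rightarrow$(3). Consider the convex cone of pairs $\big((L_{ij}(M)),(t_i)\big)$ with $M\succeq0$ and $t_i\ge c_i(M)$. By the last remark it is closed. Suppose that it does not contain $\big(([w_i,w_j]),(\beta_i)\big)$. Then some linear form
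\[ (L,t)\mapsto\sum_{i,j}\Gamma_{ij}L_{ij}-\sum_i\mu_it_i, \]
with $\Gamma$ hermitian, is positive at this point and non-positive on the cone. Taking $M=0$ gives $\mu_i\ge0$. Taking $M$ of rank one shows that $(\Gamma,\mu)$ is a test. This contradicts (2).

(3)$\Rightarrow$(1). By a diagonal argument, there is one positive semidefinite matrix $M$, indexed by $\bigcup_iB_i$, which satisfies \eqref{eq:sdp} for all $i,j$. Let $M_n$ be its restriction to $B_{\le n}$.

By induction on $n$ we construct vectors $y_p\in k[B_{\le n}]$, for $p\in B_n$. Writing $M'_n$ for the Gram matrix of $(y_p)_{p\in B_{\le n}}$, we require:
\begin{itemize}
\item[(a)] $M'_n-M_n$ is positive definite;
\item[(b)] $L_{jn}(M'_n)=[w_j,w_n]$ for $j<n$;
\item[(c)] $c_n(M'_n)<\beta_n+\varepsilon_n$.
\end{itemize}
Assume this is done up to $n-1$, and consider
\[ H=M_n+\begin{pmatrix}M'_{n-1}-M_{n-1}&0\\0&t\,\mathrm{Id}\end{pmatrix}. \]
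For small $t>0$, the matrix $H$ satisfies (a), (b) and (c). It is positive definite, with upper left block $M'_{n-1}$. By (a), the vectors already chosen form a basis of $\K[B_{\le n-1}]$. We complete them by vectors $z_p\in\K[B_{\le n}]$, $p\in B_n$, to a family with Gram matrix $H$. The old coordinates of the $z_p$ are fixed by their inner products with that basis. Their new coordinates come from a square root of the Schur complement of $M'_{n-1}$ in $H$.

Condition (b) is a system of linear equations in the coordinates of the $z_p$, with coefficients in $k$. Its solutions over $k$ are dense among its solutions over $\K$. Conditions (a) and (c) are open. So we can take for $(y_p)$ a solution over $k$ close to $(z_p)$. This completes the induction.

Put $u_n=\sum_{p\in B_n}y_p\otimes b_p\in\oc a_n$. The vectors $y_p$, $p\in B_{\le n}$, are linearly independent, so the square matrix $(y_p(q))_{p,q\in B_n}$ is invertible. Hence $(u_n)$ is triangular. By (b), $[u_j,u_n]=[w_j,w_n]$ for $j\ne n$, and both sides vanish for $j=n$. So $R=\Span\{u_n\multimap w_n\}$ is a partial isometry. It represents $F$ by Lemma~\ref{lem:triangular}, and (c) bounds its costs.
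\end{proof}

When $\g$ is countable, the theorem applies to every continuous $F$. Take as rules all pairs $(a,w)$ with $a$ finite and $0\neq w\in F(a)$, and put $\beta_i=r|w_i|^2$ and $\varepsilon_i=\varepsilon|w_i|^2$. The infimum of $\cost(R)$ over the representatives of $F$ is then the least $r$, if there is one, such that every test satisfies
\[ \sum_{i,j}\Gamma_{ij}[w_i,w_j]\le r\sum_i\mu_i|w_i|^2, \]
and it is infinite otherwise. This description mentions neither graphs nor execution. The arguments may themselves be realisers of functionals of any order.

\subsection{Quantum Query Complexity}

Let $f:Y\to\{\pm1\}$, with $Y\subseteq\{\pm1\}^n$. Identify $x\in Y$ with the graph made of $n$ wires of weights $x_1,\dots,x_n$. Let $F_f$ send this graph to the wire of weight $f(x)$, and every other partial isometry to $0$.

The \emph{general adversary bound} $\mathrm{Adv}^\pm(f)$ \cite{hls} has the following dual form \cite{reichardt09}. It is the minimum of $\max_x\sum_j\|z_{x,j}\|^2$ over the families of vectors such that
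\begin{equation}\label{eq:adv}
\sum_{j:\,x_j\ne y_j}\ip{z_{x,j}}{z_{y,j}}=1\qquad\text{whenever }f(x)\ne f(y).
\end{equation}
Real and complex vectors give the same minimum. The bounded-error quantum query complexity of $f$ is $\Theta(\mathrm{Adv}^\pm(f))$ \cite{hls,reichardt11}.

\begin{theorem}\label{thm:adv}
For every interfering gate set, the infimum of $\cost(R)$ over the definable $R$ representing $F_f$ is $\mathrm{Adv}^\pm(f)$.
\end{theorem}

\begin{proof}
Each $x\in Y$ is a maximal partial isometry. So $F_f$ is presented by the rules $(x,w_x)$ with $w_x=(1,f(x))$, and $|w_x|=1$. By Theorems~\ref{thm:gates} and~\ref{thm:cost}, the infimum is the least $r$ for which condition (3) holds with all $\beta_x=r$.

Write $u_x=\sum_jz_{x,j}\otimes(e_j,x_je_j)$. Then
\[ |u_x|^2=\sum_j\|z_{x,j}\|^2,\qquad [u_x,u_y]=2\sum_{j:\,x_j\ne y_j}\ip{z_{x,j}}{z_{y,j}},\qquad [w_x,w_y]=1-f(x)f(y). \]
So condition (3) consists of the bound $r$, of \eqref{eq:adv}, and of the vanishing of the same sums when $f(x)=f(y)$.

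The last requirement costs nothing. Given a solution of \eqref{eq:adv}, tensor $z_{x,j}$ with one of two orthonormal vectors, according to the sign $x_jf(x)$. When $x_j\ne y_j$, the signs for $x$ and $y$ agree exactly when $f(x)\ne f(y)$. So the norms and \eqref{eq:adv} are preserved, and the other sums vanish.
\end{proof}

For instance, the optimal cost of disjunction on $n$ bits is $\sqrt n$. Grover's speed-up thus appears as the index of an exponential.

\section{Conclusion}

For unitary weights, the relation between weights and computational paradigms suggested in \cite{full} takes the form of a dichotomy. Gates without interference compute sequentially. Any gate with interference gives all of Scott's functionals and no others, and gives Boolean functions their quantum query complexity as a cost. So parallel-or and Plotkin's existential quantifier need no forking of the token. They are stationary behaviours of reversible networks.

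Two questions remain. Theorem~\ref{thm:stable} describes the regular maps between two given coherence spaces. It does not identify the function spaces of a model made of regular realisers, which would be the natural companion of the determinant orthogonality of \cite{goi5}. Secondly, our cost counts all the amplitude entering an argument. A model of bounded linear types at higher orders should price calls and call-backs separately, and we do not know an exact static description of that finer cost.

\end{document}
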